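\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Vanishing cycles, nodal fibres and integral Floer cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Lagrangian spheres, Lefschetz degeneration, Floer cohomology.}
\footnotetext{AMS Classification: 53D40, 53D12.}}

\noindent{\bf Abstract:}

We give a short proof of Welschinger's localization theorem for Lagrangian spheres. We also
reprove its consequence that, when the first Chern class vanishes, such spheres are Lagrangian
conductors and have Floer cohomology over the integers. The sphere is shrunk to the vertex of a
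quadratic cone inside a smooth almost-complex manifold. Holomorphic disks then converge to closed
curves through the vertex, and these are ruled out by the Riemann--Roch formula.

\section*{Introduction}

This paper is concerned with holomorphic disks bounded by a Lagrangian sphere. When the first Chern
class vanishes, these disks and their multiple covers are what prevents a direct definition of Floer
cohomology. Welschinger showed in \cite{Wel} that they can be made to disappear. His localization
theorem (Theorem 4.1 there) says that, once an infinitely long neck is inserted around the sphere,
every curve entering the neck has index at most $-2$. He deduces that spheres are Lagrangian
conductors, so that their integral Floer cohomology is defined. The argument goes back to
\cite{WelOpt}. It relies on symplectic field theory \cite{EGH}, through the Morse--Bott index formula
\cite{Bou} and the compactness theorem for buildings \cite{BEHWZ}. Farajzadeh Tehrani \cite{FT}
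reproved the absence of disks of bounded area, in dimension at least six, by a symplectic cut followed
by a symplectic sum; see also the applications by Sun \cite{Sun1,Sun2}. Spheres are covered as well by
the general obstruction theory of \cite{FOOO} and, over the integers, by the recent work of Rabah
\cite{Rab}.

We let the sphere collapse to a point instead. Polar coordinates identify its neighbourhood with an
open set in each of the quadrics $z_0^2+\dots+z_n^2=t$. For $t>0$, all the copies of the sphere then
lie in the fixed totally real space $\R^{n+1}$, which meets the singular quadric only at its vertex.
By the ordinary Gromov compactness theorem, disks converge as $t\to0$ to closed curves through the
vertex. On the blow-up, such curves have index at most $-2$ (Theorem \ref{theoindex}). Hence no disk of
bounded area survives, even in one-parameter families (Theorem \ref{theosmooth}), and this suffices to
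construct integral Floer cohomology (Theorem \ref{theofloer}). No punctured curve, building, reducible
fibre or virtual perturbation occurs in this chain of arguments. The same count of zeros also proves the
localization theorem as stated in \cite{Wel}, for every neck and under the same hypotheses
(Theorem \ref{theoneck}), together with the statement on conductors (Corollary \ref{corconductor}).

Several ingredients are borrowed. The Lefschetz fibration with a prescribed vanishing cycle is standard
\cite{Sei03,Sei08}. The inequality on the blow-up appears for projective varieties in Remark 4.2 of
\cite{Wel}, as an interpretation of the theorem. The idea of taking limits in the total space of a
degeneration, and of counting dimensions on this blow-up, is used in \cite{FT}, which is the closest
work to ours. Floer theory below an area threshold goes back to \cite{Che}, and the passage to the limit
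over thresholds is an easy case of a method of \cite{FOOO}. The simplification comes from working with
the nodal fibre and its thimble.

The first section constructs the degeneration, the second proves the localization results and the
third derives Floer cohomology from them.

\tableofcontents

\section{Nodal families}

Throughout, $(X,\omega)$ is a symplectic manifold of dimension $2n\geq4$, closed or convex at infinity.
In the convex case, almost-complex structures coincide with a fixed convex one outside a large compact
set $K$, which contains all the curves we consider by the maximum principle. In the closed case $K=X$.
We fix a Lagrangian sphere $L$ and a closed symplectic submanifold $H$ of codimension two, possibly
empty and disjoint from $L$.

\subsection{Polar coordinates}

Write $T^*S^n=\{(e,p)\in\R^{n+1}\times\R^{n+1}\mid |e|=1,\ e\cdot p=0\}$ and $\lambda=-p\cdot de$.
A Weinstein chart identifies a neighbourhood $U$ of $L$, disjoint from $H$, with a disk bundle in
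$T^*S^n$, so that $\omega=d\lambda$ on $U$. We set $U_\epsilon=\{|p|<\epsilon\}$, for $\epsilon$ small
enough that $\overline U_\epsilon\subset U$. For $z=x+iy\in\C^{n+1}$, let $q(z)=z_0^2+\dots+z_n^2$.

\begin{lemma}\label{lemmapolar}
The formulas
$$e=x/|x|,\qquad p=|x|\,y-(x\cdot y)\,e,\qquad t=q(z)$$
define a diffeomorphism $\Psi$ from $\{x\neq0\}$ onto $(T^*S^n\times\C)\setminus(S^n\times\R_{\leq0})$.
It is symplectic on each fibre of $q$, it sends $\R^{n+1}\setminus\{0\}$ onto $S^n\times\R_{>0}$, and
$4|p|^2=|z|^4-|t|^2$.
\end{lemma}

\noindent{\bf Proof:}
Put $r=|x|$ and $t=t_1+it_2$, so that $t_1=|x|^2-|y|^2$ and $t_2=2x\cdot y$. Then
$$x=re,\qquad y=\frac{p+\frac12t_2e}{r},\qquad t_1=r^2-\frac{|p|^2+\frac14t_2^2}{r^2}.$$
The last expression has positive derivative in $r>0$. Its range is $\R$, except when $p=0$ and $t_2=0$,
in which case it is $\R_{>0}$. So $r$, and then $z$, is a smooth function of $(e,p,t)$ on the stated
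set. Next, $y\cdot dx=p\cdot de+\frac12t_2\,dr/r$, and the last term is closed on each fibre. Thus
$\sum dx_j\wedge dy_j$ restricts to $d\lambda$. The remaining claims follow from the formulas and
from $|p|^2=|x|^2|y|^2-(x\cdot y)^2$. $\square$\medskip

The complex structure of $q^{-1}(t)$ therefore gives a compatible structure $I_t$ on
$T^*S^n\setminus S^n$. It depends smoothly on $t\in\C$ and extends over $S^n$ when $t>0$. For $t=0$ we
have identified $T^*S^n\setminus S^n$ with the cone $q^{-1}(0)\setminus\{0\}$. There
$\lambda=\frac12(x\cdot dy-y\cdot dx)$ and $|p|=\frac12|z|^2$. The Liouville flow is thus given by the real
dilations, and the Reeb flow on a level of $|p|$ by the rotations $z\mapsto e^{i\theta}z$.

\begin{defi}
A nodal family is a smooth family $(J_t)_{t\in\C}$ of compatible almost-complex structures on
$X\setminus L$ such that $H$ is $J_0$-holomorphic and, for some $\epsilon>0$ and all $t$, $J_t=I_t$ on
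$\overline U_\epsilon\setminus L$.
\end{defi}

For $t>0$, $J_t$ is a smooth compatible structure on the whole of $X$. Nodal families exist and any two
are joined by a path, because the pointwise choices form contractible spaces. Along a path, $\epsilon$
is taken constant.

\subsection{Total space and blow-up}\label{subsectotal}

Let $N=\{z\in\C^{n+1}\mid |z|^4-|q(z)|^2<4\epsilon^2\}$. By Lemma \ref{lemmapolar}, $\Psi$ identifies
the part $\{|z|^2>|q(z)|\}$ of $N$ with $(U_\epsilon\setminus L)\times\C$. Gluing along this set gives a
smooth manifold
$$W=\big((X\setminus L)\times\C\big)\cup N$$
with a projection $\pi:W\to\C$, equal to $q$ on $N$. The only critical point of $\pi$ is $0\in N$. The
thimble $\Delta=\R^{n+1}\subset N$ is a closed subset of $W$, and
$$\big(\pi^{-1}(t),\ \pi^{-1}(t)\cap\Delta\big)=
\begin{cases}(X,L)&\text{if }t>0,\\ \big((X\setminus L)\cup\{0\},\{0\}\big)&\text{if }t=0.\end{cases}$$
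The part of $W$ lying over $K$ and over $\{|t|\leq1\}$ is compact, since $|z|^4=4|p|^2+|t|^2$.

A nodal family is a complex structure on the vertical bundle $\ker d\pi$ over $W\setminus\{0\}$, and it
is the standard one in $N$. Choose a complement of $\ker d\pi$ which is its Hermitian orthogonal on
$\{|p|<\epsilon/2\}$, and lift the complex structure of $\C$ to it. The resulting structure $\mathbb J$ is
standard on $\{|p|<\epsilon/2\}$, hence smooth on all of $W$, and $\Delta$ is totally real. Fix any
metric on $W$. On compact sets, vertical vectors satisfy $|w|^2\leq\text{const}\cdot\omega(w,J_tw)$,
because in $N$ the quantity $\omega(w,J_tw)$ is the Euclidean square norm. So a bound on the symplectic
area of a curve in $(X,J_t)$, $0<t\leq1$, bounds its area in $W$.

Let finally $Y=(X\setminus L)\sqcup Q$ be the blow-up of $\pi^{-1}(0)$ at $0$. Here
$Q=\{q=0\}\subset\C P^n$, and a neighbourhood of $Q$ in $Y$ is a disk bundle in the tautological line
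bundle. The structure $J_0$ extends to $Y$ and is integrable near $Q$. It is compatible with the
symplectic form $\omega+\eta\,i\partial\bar\partial(\chi\log|z|^2)$, where $\chi$ is a cut-off function
supported over $U_\epsilon$ and equal to one near $Q$, and $\eta>0$ is small.

\section{Localization of pseudo-holomorphic curves}

Let $\mu$ be the Maslov class of $L$ and $H^*$ the intersection number with $H$. In this section we
assume, as in \cite{Wel}, that
\begin{equation}\label{hyp}
\mu+a\,\omega+b\,H^*=0\quad\text{on }H_2(X,L;\Z),\qquad\text{for some }a,b\geq0.
\end{equation}
A genus $g$ is called \emph{admissible} if $n\geq3$ or $g=0$. All curves are connected.

\subsection{Curves through the node}

The equation $dq\wedge\Omega_t=dz_0\wedge\dots\wedge dz_n$ defines a nowhere vanishing holomorphic
$n$-form $\Omega_t$ on $q^{-1}(t)\setminus\{0\}$. The dilation $z\mapsto\zeta z$ multiplies $\Omega_0$ by
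$\zeta^{n-1}$. If $w(\xi)$ is a nonvanishing local holomorphic section of the tautological bundle over $Q$, then in the
coordinates $z=\zeta\,w(\xi)$ of $Y$ the form $\Omega_0$ is $\zeta^{n-1}\,d\zeta/\zeta$ times a volume
form in $\xi$. Hence $\Omega_0$ vanishes to order $n-2$ along $Q$. We also regard $\Omega_0$ as a
trivialization of the canonical bundle of $X$ over $U\setminus L$. Up to homotopy, this makes sense for
any compatible structure.

\begin{lemma}\label{lemmazeros}
Let $u:S\to X\setminus L$ be a nonconstant compact curve with nonempty boundary, holomorphic for a
compatible structure for which $H$ is holomorphic. Assume that $u(\partial S)\subset U$ and
$\int_{\partial S}u^*\lambda\leq0$. Let $\nu$ be the algebraic number of zeros of a section of the
canonical bundle along $u$ which equals $\Omega_0$ on $\partial S$. Then $\nu\geq0$.
\end{lemma}

\noindent{\bf Proof:}
Let $A\in H_2(X,U)=H_2(X,L)$ be the class of $u$. The forms $\Omega_t$, $0\leq t\leq1$, deform $\Omega_0$
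into a trivialization which is defined over all of $U$ and is real on $L$. So $\mu(A)=-2\nu$, by
definition of the Maslov class. By Stokes' formula,
$\omega(A)=\int_Su^*\omega-\int_{\partial S}u^*\lambda>0$. As $u$ is not contained in $H$, positivity of
intersections \cite[\S7]{CM} gives $H^*(A)\geq0$. Now (\ref{hyp}) reads
$2\nu=a\,\omega(A)+b\,H^*(A)\geq0$. $\square$\medskip

A \emph{curve through the node} is a closed $J_0$-holomorphic curve $u:C\to Y$ of admissible genus $g$
which meets $Q$ without being contained in it. Its index is the Riemann--Roch number
$\ind(u)=(n-3)(2-2g)+2c_1(Y)\cdot u$.

\begin{theo}\label{theoindex}
For every nodal family, every curve through the node has index at most $-2$.
\end{theo}

\noindent{\bf Proof:}
Let $m_1,\dots,m_v\geq1$, with $v\geq1$, be the multiplicities of the intersections of $u$ with $Q$.
Remove small disks around these points to get a surface $S$. The integral $\int_{\partial S}u^*\lambda$
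is minus the Euclidean area of the images of these disks in $\C^{n+1}$, so Lemma \ref{lemmazeros}
applies. Extend $\Omega_0$ from the disks to a section over $C$ and count its zeros:
$$-c_1(Y)\cdot u=\nu+(n-2)\sum m_j\geq n-2.$$
Therefore $\ind(u)\leq-2-2(n-3)g\leq-2$. $\square$\medskip

We use the usual transversality theorem in the following form (\cite[Ch.~3]{MS}, \cite[Ch.~4]{Wen}).
Let $O$ be a relatively compact open subset of a symplectic manifold and $J$ a compatible structure. After
a generic perturbation of $J$ on $O$, the simple closed curves meeting $O$ form a manifold of dimension
$\ind(u)$. For a path $(J^\sigma)_{\sigma\in[0,1]}$, generically perturbed on $O\times\,]0,1[$, those
with $0<\sigma<1$ form a manifold of dimension $\ind(u)+1$.

Call a nodal family \emph{regular} if it has no curve through the node.

\begin{cor}\label{corregular}
A generic nodal family is regular, and any two regular families are joined by a path of regular families.
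\end{cor}

\noindent{\bf Proof:}
Take $O=\operatorname{int}(K)\setminus(\overline U_\epsilon\cup H)\subset Y$. A curve through the node
cannot stay over $\overline U_\epsilon$, since a closed curve in $\C^{n+1}$ is constant. Being connected,
it meets $O$. It covers a simple curve through the node, the genus of which is no larger. By Theorem
\ref{theoindex}, both $\ind(u)$ and $\ind(u)+1$ are negative, so the above manifolds contain no such curve.
The perturbation of $J_0$ extends to the family: conjugate every $J_t$ by the field of positive
symplectic automorphisms which carries $J_0$ to its perturbation. $\square$

\subsection{Smooth almost-complex structures}

We recall Gromov's compactness theorem (\cite{IS}; see also \cite{FZ} for disks). Let
$\mathbb J_j\to\mathbb J$ be almost-complex structures on a manifold, with a totally real submanifold
$\Delta$ of half dimension. Consider compact $\mathbb J_j$-holomorphic curves of fixed topological type,
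with possibly empty boundary on $\Delta$, of bounded area and contained in a fixed compact set. Then a
subsequence converges to a connected nodal $\mathbb J$-holomorphic curve with boundary on $\Delta$, in
which boundary circles may have shrunk to points. The images converge in the Hausdorff sense. The genus
and first Betti number of each component are at most those of the original curves.

\begin{theo}\label{theosmooth}
Let $(J^\sigma_t)_{\sigma\in[0,1]}$ be a path of regular nodal families and let $E,M>0$. There is
$\tau>0$ with the following property for all $\sigma\in[0,1]$ and $0<t\leq\tau$. If $S$ is a compact
surface of admissible genus with $b_1(S)\leq M$, closed or not, then every $J_t^\sigma$-holomorphic map
$(S,\partial S)\to(X,L)$ which meets $L$ and has area at most $E$ is constant.
\end{theo}

\noindent{\bf Proof:}
Otherwise there are nonconstant such maps $u_j$, of one topological type, with parameters $t_j\to0$ and
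$\sigma_j\to\sigma$. By Stokes' formula none of them is contained in $U_\epsilon$. According to
\S\ref{subsectotal}, they are curves of bounded area in a compact part of $W$, with boundary on
$\Delta$. They are holomorphic for structures $\mathbb J^{\sigma_j}$ which converge to
$\mathbb J^\sigma$. Let $u$ be a Gromov limit. It lies in $\pi^{-1}(0)$. It is nonconstant, since it
leaves $N$. It meets $\Delta$, so it passes through $0$.

The boundary of $u$ is sent to $\Delta\cap\pi^{-1}(0)=\{0\}$. Near $0$ we are dealing with holomorphic
maps to $\C^{n+1}$, so every component with nonempty boundary is constant. As $u$ is connected, some
nonconstant closed component passes through $0$. Near each preimage of $0$ it can be written
$\zeta^mw(\zeta)$, with $w$ holomorphic, $w(0)\neq0$ and $q(w)=0$. Hence it lifts to $Y$. The lift is a
curve through the node for $J^\sigma_0$, which contradicts regularity. $\square$

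\begin{rem}
By the compactness theorem in $X$, the conclusion persists under small perturbations of $J_t^\sigma$. This
gives the open sets of \cite[Theorem 1.1]{FT}. Theorem \ref{theosmooth} takes the place of
\cite[Corollary 4.3]{Wel}, with nodal families instead of long necks; the bound on the topology is
implicit there in the use of \cite{BEHWZ}. For long necks of arbitrary shape, that corollary follows from
Theorem \ref{theoneck} below and \cite{BEHWZ}, but we do not need it.
\end{rem}

\subsection{Arbitrary necks and Lagrangian conductors}

This subsection recovers the statements of \cite{Wel} in their original form. It is not used in
\S\ref{secfloer}.

An element $J$ of the space $\mathcal J^\infty_\omega(L,H)$ of $A_1$-singular structures comes with a
symplectically embedded round disk bundle $\overline U_r\subset T^*S^n$, disjoint from $H$, inside which
$L$ is Hamiltonian isotopic to the zero section. The structure $J$ is compatible, defined off
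$\Sigma=\partial U_r$, makes $H$ holomorphic, and has an infinitely long neck along $\Sigma$. Thus, after a
change of radial coordinate, $X\setminus\overline U_r$ has an end $]-\infty,0]\times\Sigma$ on which $J$
is translation invariant, preserves the contact distribution and sends $\partial_s$ to the Reeb field
$R$. On the contact distribution, $J$ is an arbitrary compatible structure.

Let $\mathcal M^\infty$ be the space of pairs $(u,J)$, where $u$ is a simple proper finite energy curve
in $X\setminus\overline U_r$, of admissible genus $g$, with $v\geq1$ punctures. Let
$\pi^\infty_H(u,J)=J$. In this setting $u$ is asymptotic to closed Reeb orbits, and the Fredholm index of
$\pi^\infty_H$ at $u$ is
$$\ind(D_u)+6g-6+2v.$$
Here $D_u$ is the linearized Cauchy--Riemann operator. It acts on sections which converge at each
puncture, with a small exponential weight $\delta>0$, to an element of the kernel of the asymptotic
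operator, and takes values in forms decaying with the same weight.

\begin{theo}\label{theoneck}
Under hypothesis (\ref{hyp}), the index of $\pi^\infty_H$ is at most $-2$ at every point of
$\mathcal M^\infty$.
\end{theo}

\noindent{\bf Proof:}
We may replace $L$ by the zero section, which does not affect (\ref{hyp}), and take for $U$ a slightly
larger disk bundle than $U_r$. Let $C$ be the closed surface underlying $u$. In a coordinate
$\zeta=e^{s+i\theta}$ centred at the $j$-th puncture, $u$ is asymptotic to an orbit
$\theta\mapsto e^{im_j\theta}w_j$ with $m_j\geq1$. Transport a frame along this orbit by the rotations.
This trivializes $u^*TX$ near the punctures, and so extends it to a bundle $F$ over $C$. Evaluated on
such a frame, $\Omega_0$ winds $(n-1)m_j$ times. Lemma \ref{lemmazeros} applies to the complement of
small disks around the punctures, whose boundary follows Reeb orbits backwards. Hence
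$$-\deg F=\nu+(n-1)\sum m_j\geq(n-1)v.$$

Since $JR=-\partial_s$ throughout the end, $D_u$ is asymptotic in these frames to
$\partial_s+J_j(\theta)\partial_\theta$, for a loop $J_j$ of compatible structures on $\R^{2n}$. For any such
loop, $J_j(\theta)\partial_\theta$ is self-adjoint and its kernel consists of the constants. When the loops
are contracted to $i$, the nonzero eigenvalues therefore stay away from zero. So, for $\delta$ small, $D_u$
deforms through Fredholm operators to the Dolbeault operator of a holomorphic structure on $F$ in which
the frames are holomorphic. The kernel of the latter is $H^0(C,F)$, by removal of singularities. Its
cokernel is dual to the space of holomorphic $F^*$-valued one-forms with at most simple poles at the
punctures and with zero residues. The last condition comes from pairing with the images of the
asymptotically constant sections. This space is $H^0(C,K_C\otimes F^*)$. By Riemann--Roch,
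$\ind(D_u)=2n(1-g)+2\deg F$, and the index of $\pi_H^\infty$ is
$$(n-3)(2-2g)+2\deg F+2v\ \leq\ 2(n-3)(1-g)-2(n-2)v\ \leq\ -2.\quad\square$$

By \cite[\S2.3]{Wel}, the pair $(L,J)$ is an elementary Lagrangian conductor if the split
$J$-holomorphic disks of Maslov index at most two with boundary on $L$ form spaces of less than their
expected dimension. This holds in particular when there is no such disk.

\begin{cor}\label{corconductor}
Assume $c_1(X)=0$ and take $H=\emptyset$. Then a generic $A_1$-singular structure $J$ lies outside the
image of $\pi^\infty_H$, and for each $J$ outside this image, $(L,J)$ is an elementary Lagrangian
conductor.
\end{cor}

\noindent{\bf Proof:}
The map $H_2(X)\to H_2(X,L)$ is onto, so $\mu=0$ and (\ref{hyp}) holds with $a=b=0$. The first claim
follows from Theorem \ref{theoneck} and the Sard--Smale theorem. As $\omega$ and $L$ are exact in $U$, a
nonconstant split disk has a component in $X\setminus\overline U_r$. This component has genus zero and, by
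connectedness, at least one puncture. It therefore covers an element of $\mathcal M^\infty$. $\square$

\begin{rem}
The existence of conductors already follows from Corollary \ref{corregular}. Given a regular family and
$r<\epsilon$, pull $J_0$ back by a radial diffeomorphism $X\setminus\overline U_r\to X\setminus L$ and
complete it inside $U_r$ to an $A_1$-singular structure. By Riemann's extension theorem, an element of
$\mathcal M^\infty$ for this structure would close up to a curve through the node.
\end{rem}

\section{Manifolds with vanishing first Chern class}\label{secfloer}

From now on $c_1(X)=0$ and $H=\emptyset$, so that (\ref{hyp}) holds for every Lagrangian sphere. Let
$\Lambda=\Z((T^\R))$ be the Novikov ring and $\Lambda_0$ its subring of series with nonnegative
exponents. For transverse Lagrangian spheres $L_0,L_1$, let $CF$ be the free $\Lambda_0$-module generated
by $L_0\cap L_1$.

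\subsection{Floer theory below a given area}

\begin{defi}
A pair $(J^0,J^1)$ of smooth compatible structures is $k$-free if, for $i=0,1$, there is no nonconstant
$J^i$-holomorphic disk with boundary on $L_i$, and no nonconstant $J^i$-holomorphic sphere meeting $L_i$,
of area at most $k$.
\end{defi}

For such pairs, classical Floer theory \cite{Flo,Oh,Che} applies modulo $T^k$. The signs come from the
unique spin structures of the spheres \cite{FOOO,Sei08}. It provides the following.

\begin{itemize}
\item[(a)] A $k$-free pair and a generic path from $J^0$ to $J^1$ define a differential on $CF/T^kCF$.
It counts rigid strips with the weight $T^{\text{area}}$.
\item[(b)] Let the spheres move by Hamiltonians $h_0^\sigma,h_1^\sigma$, with transverse final positions,
and let $c=\sum_i\int_0^1\max|h_i^\sigma|\,d\sigma$. A path of $k$-free pairs along these isotopies
defines a chain map modulo $T^k$. It counts rigid strips with moving boundary conditions, with the
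weight $T^{\alpha+c}$. Here $\alpha$ is the area corrected by the Hamiltonian boundary terms, so that
$0\leq\text{area}\leq\alpha+c$. If the Hamiltonians vanish, the map is the identity plus terms with
positive exponents.
\item[(c)] Up to chain homotopy, these maps compose under concatenation and depend only on the homotopy
class of the path of $k$-free pairs. A path followed by its reverse gives $T^{2c}$ times the identity.
\end{itemize}

The classical proofs apply because no bubbling occurs in the moduli spaces of dimension at most one that
are involved. Only strips of area less than $k$ contribute, so $k$-freeness excludes bubbles at boundary
points. Interior bubbles are excluded by genericity, as in \cite{HS}. Indeed, since $c_1=0$, the simple
spheres sweep out a set of codimension four in the product of $X$ with the space of parameters on which
the almost-complex structure depends. The graphs of the strips sweep out a set of dimension at most three.

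\subsection{Integral Floer cohomology}

\begin{theo}\label{theofloer}
Let $L_0,L_1$ be transverse Lagrangian spheres, equipped with Weinstein charts and regular nodal
families $(J^0_t),(J^1_t)$. There is a differential $d$ on $CF$ whose reduction modulo $T^k$ is, for every
$k$ and all small enough $t>0$, isomorphic to the complex (a) of the pair $(J^0_t,J^1_t)$. The
$\Lambda$-module
$$HF(L_0,L_1)=H(CF\otimes_{\Lambda_0}\Lambda,d)$$
constructed below is, up to isomorphism, independent of the families and of the auxiliary choices. It is
invariant under Hamiltonian isotopies of either sphere together with its chart.
\end{theo}

\noindent{\bf Proof:}
By Theorem \ref{theosmooth}, there is a decreasing sequence $t_k>0$ such that $(J^0_t,J^1_t)$ is $k$-free
for $0<t\leq t_k$. Let $d_k$ be the differential modulo $T^k$ given by (a) at $t=t_k$. By (b), the segment
$[t_{k+1},t_k]$ gives a chain map modulo $T^k$ from $d_{k+1}$ to $d_k$ which is the identity plus terms
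with positive exponents. Any lift of this map to $CF$ is invertible, by the geometric series. Conjugating
$d_2,d_3,\dots$ in turn, we may thus assume that $d_{k+1}\equiv d_k$ modulo $T^k$. As $\Lambda_0$ is
$T$-adically complete, the $d_k$ converge to a differential $d$. The segment $[t,t_k]$ gives in the same way
the isomorphism with the complex at any $t\leq t_k$.

Let $(CF',d')$ be obtained from other data, with a sequence $t'_k$. Transport the first families by the
Hamiltonian isotopies, then join them to the second ones by Corollary \ref{corregular}. This gives a path
of spheres with regular families, with parameter $\sigma$. By Theorem \ref{theosmooth}, there is a
decreasing sequence $\tau_k\leq\min(t_k,t'_k)$ such that all pairs with $0<t\leq\tau_k$ are $k$-free. Let
$\gamma_k$ be the path which lowers $t$ from $t_k$ to $\tau_k$, lets $\sigma$ run from $0$ to $1$, and
raises $t$ to $t'_k$. By (b), it gives a chain map $\phi_k:CF/T^kCF\to CF'/T^kCF'$, with a constant $c$
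independent of $k$.

The path $\gamma_k$ is homotopic, through $k$-free pairs, to $\gamma_{k+1}$ extended by the segments
$[t_{k+1},t_k]$ and $[t'_{k+1},t'_k]$. So by (c), $\phi_{k+1}\equiv\phi_k+d'h+hd$ modulo $T^k$ for some
$h$. Lift $h$ and subtract $d'h+hd$ from $\phi_{k+1}$. By induction we get $\phi_{k+1}\equiv\phi_k$ modulo
$T^k$, and in the limit a chain map $\phi:CF\to CF'$. The reverse paths give $\phi':CF'\to CF$.

Fix $k>2c$. By (c), there are endomorphisms $h,\xi$ of $CF$ such that
$$\phi'\phi=T^{2c}\,(1+T^{k-2c}\xi)+dh+hd.$$
As $CF$ is torsion free, $\xi$ commutes with $d$. The map $1+T^{k-2c}\xi$ is invertible, so $\phi'\phi$
induces an isomorphism in cohomology over $\Lambda$. The same holds for $\phi\phi'$, and hence for $\phi$.
$\square$

\begin{rem}
In \cite{Wel} the Floer complex is attached directly to the conductors of Corollary \ref{corconductor}.
The construction above uses only smooth structures, and we do not compare the two complexes. The chart
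is part of our data, as the neck is part of the data there.
\end{rem}

We end by recovering the non-displaceability result of \cite{FOOO,Wel}.

\begin{cor}
If $L'$ is a transverse Hamiltonian image of a Lagrangian sphere $L$, with the transported chart, then
$HF(L,L')$ is free of rank two over $\Lambda$. In particular, no Hamiltonian isotopy displaces $L$.
\end{cor}

\noindent{\bf Proof:}
By Theorem \ref{theofloer}, we may take for $L'$ the graph of the differential of a small Morse function
with two critical points. Since $c_1=0$ and the spheres are simply connected, the index of a strip depends
only on its ends. It is therefore $0$ or $\pm n$, and never $1$. So $d=0$. $\square$

\end{document}
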